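# Canonical functions without iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the Jech–Shelah theorem on canonical functions on $\omega_1$, using a single forcing with countable conditions in place of an iteration.

**Introduction.** Ordinal-valued functions on $\omega_1$ are compared modulo the closed unbounded (club) filter: $f<g$, or $f\le g$, means that the inequality holds at every point of some club. Suppose that the canonical functions $f_\beta$, $\beta<\alpha$, have been defined. We call $f$ the *$\alpha$th canonical function* if $f_\beta<f$ for all $\beta<\alpha$, and $f\le g$ for every other $g$ with this property.

In ZFC these functions exist for all $\alpha<\omega_2$ [2], and by a result of Hajnal (see [4]) they stop there in $L$. Jech and Shelah [4] showed that they can be made to continue up to any given ordinal. Their forcing first adds an increasing sequence of functions, and then shoots clubs, in a countable support iteration, to remove each stationary set on which the sequence fails to be canonical. We give a direct proof of their result.

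**THEOREM** (Jech–Shelah). *Suppose that $2^{\aleph_0}=\aleph_1$. For every ordinal $\vartheta$ there is an $\omega$-distributive, $\aleph_2$-c.c. (hence cardinal preserving) notion of forcing which forces that, for each $\alpha<\vartheta$, the $\alpha$th canonical function exists and takes its values in $\omega_1$.*

**Remarks.**

1. The proof below needs no preliminary forcing, no enumeration of names and no induction along an iteration. Compatible conditions are amalgamated by taking their union, so the chain condition is the usual $\Delta$-system argument.

2. Three ideas are taken from [4]: using formula (1) below to assign values at $N\cap\omega_1$, closing off a generic sequence at that ordinal, and using genericity to put that ordinal into the relevant clubs. What is new, as far as we know, is to build the first two into the definition of a condition, by a recursion on countable ordinals.

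3. The use of elementary submodels in forcing conditions goes back to Todorcevic [6]. Kuzeljevic and Todorcevic [5] read off the order types of $N\cap\alpha$, $\alpha<\omega_2$, from a generic family of models, and find clubs of levels at which some model containing a given name is generic. Their conditions are finite and their aim is a Kurepa tree. Asperó [1] adds many clubs without iterating, also with finite conditions. We use no result of these papers.

4. It is remarked in [4] that the theorem has analogues at other regular cardinals. Like the theorem itself, this note concerns $\omega_1$ only.

Our notation for forcing follows [3]; $q\le p$ means that $q$ extends $p$. A forcing is *$\omega$-distributive* if every $\omega$-sequence of ordinals in the extension lies in the ground model. Besides the basic theory of forcing we quote only the $\Delta$-system lemma [3, Chapter 9]: if $2^{\aleph_0}=\aleph_1$, then every $\omega_2$-sequence of countable sets has a subsequence of length $\omega_2$ in which any two terms have the same intersection.

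Increasing $\vartheta$, we assume that it is a regular cardinal $\ge\aleph_2$. Let $H$ be the set of all sets hereditarily of size less than $\vartheta$. Every subset of $H$ of size less than $\vartheta$ is an element of $H$. A *model* is a countable elementary submodel $N$ of $(H,\in)$, always taken in the ground model. Then $\delta_N=N\cap\omega_1$ is a countable limit ordinal, and every countable element of $N$ is a subset of $N$. For $x\in N$, let $\pi_N(x)$ be the order type of the set of ordinals in $N\cap x$. For an ordinal $i\in N$ we have
$$\pi_N(i)=\sup\{\pi_N(j)+1: j\in N\cap i\}.\tag{1}$$

## Construction of the model

We add a club for every $x\in H$, together with a function on that club. Each limit point of the $x$th club will be of the form $\delta_N$, where $N$ is a model that contains $x$, meets the generic filter in each of its maximal antichains, and prescribes $f_i(\delta_N)=\pi_N(i)$ for all $i\in N$. Any potential counterexample to the minimality of $f_i$ is coded by some $x\in H$, and the $x$th club will refute it.

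### Definition of $Q$

Let $Q$ be the set of all countable partial functions $p$ from $H\times\omega_1$ to $\omega_1$ such that, for each $x\in H$, the set
$$c^p_x=\{\xi:(x,\xi)\in\operatorname{dom}p\}$$
is closed in $\omega_1$. Let $q\le p$ if $q\supseteq p$ and each $c^p_x$ is an initial segment of $c^q_x$. Note that $Q\subseteq H$, and that $Q$ and its ordering are definable in $(H,\in)$.

*Compatible* will mean compatible in $Q$. If $p$ and $q$ are compatible, then for each $x$ one of $c^p_x$, $c^q_x$ is an initial segment of the other, and so $p\cup q$ is a common extension.

The *support* of $p$ is the countable set $\{x:c^p_x\neq\emptyset\}$. The *height* of $p$ is the least $\gamma<\omega_1$ such that $\operatorname{dom}p\subseteq H\times\gamma$. If $N$ is a model and $r\in Q\cap N$, then $\operatorname{dom}r\subseteq N\times\delta_N$.

### Definition of $P$

We define a suborder $P$ of $Q$. Given a model $N$, call a set $A\in N$ *$N$-predense* if $A\cap N\subseteq P$ and every $r\in P\cap N$ is compatible with some element of $A\cap N$. Say that $N$ is a *witness* for $p\in Q$ if

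- (a) $p(x,\delta_N)=\pi_N(x)$ for every $x\in N$;
- (b) for every $N$-predense $A$, $p$ extends some element of $A\cap N$.

An element $p$ of $Q$ belongs to $P$ if and only if

- (c) for every $x$ and every limit point $\delta$ of $c^p_x$, there is a witness $N$ for $p$ with $x\in N$ and $\delta_N=\delta$.

This is a legitimate recursion on height. Clause (c) involves only models $N$ for which $\delta_N$ is less than the height of $p$. It refers to $P$ only through the sets $P\cap N$, and all elements of $Q\cap N$ have height at most $\delta_N$.

The empty function is in $P$, and a witness for $p$ is a witness for every extension of $p$ in $Q$. Since neither of the following operations creates a new limit point, we have:

(2) If $p,q\in P$ are compatible, then $p\cup q\in P$.

(3) If $p\in P$, $x\in H$, and $\eta<\omega_1$ is above all elements of $c^p_x$, then $p\cup\{((x,\eta),0)\}$ is an extension of $p$ in $P$.

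By (2), compatibility in $P$ is the same as in $Q$. Both operations, when applied to elements of a model $N$, yield elements of $N$.

**Lemma.** *For every model $N$ and every $p\in P\cap N$ there is $q\le p$ in $P$ for which $N$ is a witness.*

*Proof.* Let $\delta=\delta_N$. As $N$ is countable, we can use (2) and (3) to choose $p=p_0\ge p_1\ge\cdots$ in $P\cap N$ so that

- for each $N$-predense $A$, some $p_n$ extends an element of $A\cap N$;
- for each $x\in N$ and $\xi<\delta$, some $c^{p_n}_x$ has an element above $\xi$.

The domain of each $p_n$ is contained in $N\times\delta$. Put
$$q=\bigcup_n p_n\ \cup\ \{((x,\delta),\pi_N(x)):x\in N\}.$$
If $x\notin N$, then $c^q_x$ is empty. If $x\in N$, then the closed sets $c^{p_n}_x$ end-extend one another and their union is cofinal in $\delta$, so $c^q_x=\bigcup_n c^{p_n}_x\cup\{\delta\}$ is closed. Thus $q\in Q$ and $q\le p_n$ for all $n$. By construction $N$ is a witness for $q$.

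It remains to check (c) for $x\in N$. At the limit point $\delta$ we use $N$. Any other limit point of $c^q_x$ is a limit point of some $c^{p_n}_x$, and there we use the witness that $p_n$ already has. $\square$

**Corollary.** *The forcing $P$ has the following properties.*

- (i) *It is $\aleph_2$-c.c.*
- (ii) *Every maximal antichain $A$ of $P$ belongs to $H$, and is $N$-predense for every model $N$ with $A\in N$.*
- (iii) *It is $\omega$-distributive.*

*Proof.* (i) Among any $\aleph_2$ conditions there are $\aleph_2$ whose supports form a $\Delta$-system, with a countable root $R$. There are at most $\aleph_1^{\aleph_0}=\aleph_1$ countable partial functions from $R\times\omega_1$ to $\omega_1$, so two of these conditions have the same restriction to $R\times\omega_1$. Their union extends both, and is in $P$ by (2).

(ii) By (i), $|A|\le\aleph_1<\vartheta$, so $A\in H$. Let $A\in N$ and $r\in P\cap N$. The statement "some element of $A$ is compatible with $r$" is true in $(H,\in)$, and it mentions $Q$ but not $P$. By elementarity there is such an element in $N$.

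(iii) Given $p\in P$ and maximal antichains $A_n$, $n<\omega$, take a model $N$ that contains $p$ and every $A_n$. By (ii) and (b), the condition $q\le p$ given by the Lemma extends an element of each $A_n$. So every name for an $\omega$-sequence of ordinals is completely decided by a dense set of conditions. $\square$

In particular $P$ preserves cardinals. To complete the proof of the Theorem, let $G\subseteq P$ be generic and work in $V[G]$. For $i<\vartheta$ define $f_i:\omega_1\to\omega_1$ by letting $f_i(\xi)=(\bigcup G)(i,\xi)$ when this is defined, and $f_i(\xi)=0$ otherwise.

For $x\in H$, the set $\bigcup_{p\in G}c^p_x$ is unbounded in $\omega_1$, by (3) and genericity. Hence the set $D_x$ of its countable limit points is a club. If $\delta\in D_x$, choose $p\in G$ such that $c^p_x$ has an element above $\delta$. Then $\delta$ is a limit point of $c^p_x$. Clause (c), together with (a), (b) and part (ii) of the Corollary, gives:

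(4) *For each $\delta\in D_x$ there is a model $N$ with $x\in N$ and $\delta_N=\delta$, such that $f_i(\delta)=\pi_N(i)$ for every ordinal $i\in N$, and $G\cap A\cap N\ne\emptyset$ for every maximal antichain $A\in N$ of $P$.*

First let $j<i<\vartheta$, and apply (4) to $x=(j,i)$. At every $\delta\in D_x$ we get $f_j(\delta)=\pi_N(j)<\pi_N(i)=f_i(\delta)$. Thus $f_j<f_i$.

Now let $i<\vartheta$, and let $g$ be an ordinal-valued function on $\omega_1$ such that $f_j<g$ for all $j<i$. We show that $f_i\le g$. For each $j<i$ choose a club $E_j$ on which $f_j$ is below $g$, and let $e(j,\xi)$ be the least element of $E_j$ above $\xi$. Fix a name $\dot e$ for $e$ that is forced to be a function from $i\times\omega_1$ to $\omega_1$.

In the ground model choose, for each $j<i$ and $\xi<\omega_1$, a maximal antichain $A_{j\xi}$ of conditions that decide $\dot e(j,\xi)$. For $a\in A_{j\xi}$ let $v(j,\xi,a)$ be the value that $a$ decides. By the chain condition $|v|\le|i|\cdot\aleph_1<\vartheta$, so $x=(i,v)$ belongs to $H$.

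Let $\delta\in D_x$, let $N$ be as in (4), and let $j\in N\cap i$. For each $\xi<\delta$ the antichain $A_{j\xi}$ is definable from $v$, $j$ and $\xi$, and so belongs to $N$. Hence there is $a\in G\cap A_{j\xi}\cap N$, and
$$e(j,\xi)=v(j,\xi,a)\in N\cap\omega_1=\delta.$$
So $E_j$ is unbounded in $\delta$, and therefore $\delta\in E_j$. It follows that $g(\delta)>f_j(\delta)=\pi_N(j)$. This holds for all $j\in N\cap i$, so by (1),
$$g(\delta)\ge\pi_N(i)=f_i(\delta).$$
Thus $f_i\le g$, as witnessed by the club $D_x$. By induction on $i<\vartheta$, $f_i$ is the $i$th canonical function in $V[G]$. $\square$
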